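\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title{Heights of cyclotomic polynomials of order four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(n)$ be the largest absolute value of a coefficient of the cyclotomic polynomial $\Phi_n$. We prove that every positive integer equals $A(pqrs)$ for some odd primes $p<q<r<s$. We also prove that for every $k \geqslant 4$ the values of $A$ at products of $k$ distinct odd primes form an infinite set with bounded gaps.
\end{abstract}

\maketitle

\section{Introduction}

Let
$$\Phi_n(x) = \sum_j a_n(j)x^j, \qquad A(n) = \max_j |a_n(j)|$$
be the $n$th cyclotomic polynomial and its height. The height depends only on the set of odd primes dividing $n$, and the number of these primes is called the order of $\Phi_n$. Polynomials of order at most two have height $1$. For higher orders we have the following problem (see \cite[Section 1]{bachman2}).

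\begin{problem} \label{P}
Given $k \geqslant 3$, which positive integers are heights of cyclotomic polynomials of order $k$?
\end{problem}

Kosyak, Moree, Sofos and Zhang \cite{kmsz} conjectured that for $k=3$ all of them are, and proved this for a set of density one. Bachman, Bao and Wu \cite{bbw} showed that one of any two consecutive positive integers is such a height. Recently Bachman \cite{bachman2} solved the case $k=3$: for every odd prime $p$ and $1 \leqslant h \leqslant \frac{p+1}{2}$ there are arbitrarily large primes $q,r$ with
$$A(pqr) = h.$$

He remarks that for $k \geqslant 4$ almost nothing is known beyond numerical examples. The known results mainly concern height $1$. Kaplan \cite{kaplan2} found infinitely many primes $s$ with $A(3 \cdot 5 \cdot 31 \cdot s)=1$. Elder \cite{elder} proved more generally that for odd primes $p<q<r<s$
\begin{equation} \label{flat}
q \equiv -1 \; (\text{mod } p), \;\; r \equiv \pm 1 \; (\text{mod } pq), \;\; s \equiv \pm 1 \; (\text{mod } pqr)
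\end{equation}
implies $A(pqrs)=1$.

We solve Problem \ref{P} for $k=4$.

\begin{theorem} \label{four}
Let $p$ be an odd prime and let $h$ be an integer with $1 \leqslant h \leqslant \frac{p+1}{2}$. Then there are arbitrarily large primes $q<r<s$ such that
$$A(pqrs) = h.$$
In particular, every positive integer is the height of a cyclotomic polynomial of order four.
\end{theorem}

In every higher order we can prescribe the height up to a bounded error.

\begin{theorem} \label{all}
Let $g>1$ be odd and squarefree. There are constants $\kappa, \delta > 0$, depending only on $g$, with the following property. For every sufficiently large prime $p$ and every integer $1 \leqslant h \leqslant \delta p$ there are arbitrarily large primes $q<r$ such that
$$h \leqslant A(gpqr) \leqslant h+\kappa.$$
\end{theorem}

Taking for $g$ a product of $k-3$ primes, we obtain

\begin{corollary}
For every $k \geqslant 4$ there is a constant $\kappa_k$ such that each interval $[h,h+\kappa_k]$, $h=1,2,\ldots$, contains the height of a cyclotomic polynomial of order $k$. Thus these heights have positive lower density.
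\end{corollary}

For $k \geqslant 5$ this is only a partial answer to Problem \ref{P}. In particular, we do not decide whether the height $1$ occurs in these orders.

Our proofs use several ideas from earlier work. Lemma \ref{sum} is the identity behind Kaplan's lemma and his periodicity theorem \cite{kaplan1,kaplan2}, and Lemma \ref{trunc} is close to Elder's treatment of a last prime congruent to $1$ \cite{elder}. In Lemma \ref{bound} we bound a coefficient by counting the residue classes which can contribute to it, as Bachman \cite{bachman1} and Bzd\c{e}ga \cite{bzdega} did in order three. Primes with $q \equiv 1$ and $r \equiv 2 \; (\text{mod } p)$ were used to produce large ternary coefficients by Gallot, Moree and Wilms \cite{gmw}, and a geometric approach to large $q$ is due to Duda \cite{duda}. The congruences in Lemma \ref{AF} are those of Bachman \cite{bachman2}, with a composite modulus in place of $p$.

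\section{The sums $E$}

We write $\langle j \rangle_n$ for the least nonnegative residue of $j$ modulo $n$. The bracket $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise. For a power series $f$, the sum of its terms of degree less than $I$ is denoted by $f_{<I}$. For a polynomial $f$, the maximum and the sum of the absolute values of its coefficients are denoted by $\|f\|_\infty$ and $\|f\|_1$.

For $n>1$ put
$$C_n(x) = \frac{1-x^n}{\Phi_n(x)} = \sum_{v=0}^{n-1} c_n(v)x^v$$
and extend $c_n$ to $\mathbb{Z}$ with period $n$. Then $1/\Phi_n(x) = \sum_{v \geqslant 0} c_n(v)x^v$. For a prime $r \nmid n$ we have $\Phi_{nr}(x) = \Phi_n(x^r)/\Phi_n(x)$, and hence
\begin{equation} \label{rec}
a_{nr}(u) = \sum_{0 \leqslant j \leqslant u/r} a_n(j)c_n(u-rj), \qquad C_{nr}(x) = \Phi_n(x)C_n(x^r).
\end{equation}

\begin{lemma} \label{sum}
If $n>1$ and $r>n$ is prime, then the numbers $a_{nr}(u)$, $u \geqslant 0$, are exactly the sums
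$$\sum_{j=0}^J a_n(j)c_n(u-rj), \qquad J \geqslant 0, \quad u \in \mathbb{Z}.$$
\end{lemma}

\begin{proof}
This follows from (\ref{rec}), because the interval $Jr \leqslant u < Jr+r$ meets every class modulo $n$.
\end{proof}

\begin{lemma} \label{trunc}
If $n>1$ and $s \equiv 1 \; (\text{\rm mod } n)$ is prime, then
$$A(ns) = \max_{0 \leqslant V \leqslant n} \big\| \Phi_n \cdot (1/\Phi_n)_{<V} \big\|_\infty.$$
\end{lemma}

\begin{proof}
In Lemma \ref{sum} we may take $u=J+V$ with $1 \leqslant V \leqslant n$. Since $\sum_{j=0}^u a_n(j)c_n(u-j)=0$ for $u \geqslant 1$, we have
$$\sum_{j=0}^J a_n(j)c_n(u-j) = -\sum_{v=0}^{V-1} c_n(v)a_n(u-v).$$
Up to sign, this is the coefficient of $x^u$ in $\Phi_n \cdot (1/\Phi_n)_{<V}$, and every $u \geqslant V$ occurs. The coefficients with $u<V$ are $1,0,\ldots,0$ and do not affect the maximum.
\end{proof}

From now until the end of Section \ref{sfour}, $p<q<r<s$ are odd primes and $z$ is an integer, with
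\begin{equation} \label{set}
q = \vartheta p+1, \quad r>pq, \quad rz \equiv -1 \; (\text{mod } pq), \quad s \equiv 1 \; (\text{mod } pqr).
\end{equation}
Given $p$, $q$ and $z$ coprime to $pq$, arbitrarily large such $r$ and $s$ exist by Dirichlet's theorem. We put $m=pq$, $\Phi = \Phi_m$, $a=a_m$, $c=c_m$. Note that
\begin{equation} \label{Cm}
C_m(x) = (1+x+\ldots+x^{p-1})(1-x^q).
\end{equation}

We need the classical description of $\Phi$ (see \cite{lamleung}) in the following form, which is checked by summing the geometric progressions:
$$\Phi(x) = \sum_{i=0}^{q-1}x^{ip} - x\sum_{i=0}^{\vartheta-1}x^{ip}\sum_{l=0}^{p-1}x^{lq}.$$
Thus for $0 \leqslant y < m$
\begin{equation} \label{a}
a(y) = [\,p \mid y\,] - \chi(y), \quad \text{where} \quad \chi(y) = [\,\langle y \rangle_q \equiv 1 \; (\text{mod } p)\,].
\end{equation}
The function $\chi$ is defined on $\mathbb{Z}$ and has period $q$. The integers $0 \leqslant y<m$ with $\chi(y)=1$ are
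\begin{equation} \label{chi}
y = ip + \lfloor i/\vartheta \rfloor + 1, \qquad 0 \leqslant i < p\vartheta.
\end{equation}
Those below $\varphi(m) = (p-1)\vartheta p$ are not divisible by $p$, and the others are. Therefore
\begin{equation} \label{pairs}
\Phi(x) = \sum_{i=0}^{(p-1)\vartheta-1} x^{ip}\big(1-x^{\lfloor i/\vartheta \rfloor+1}\big) + x^{\varphi(m)},
\end{equation}
with the terms written in increasing order.

Let $S(y) = a(0)+\ldots+a(y)$. From
$$\sum_{y \geqslant 0} S(y)x^y = \frac{1+x^q+\ldots+x^{(p-1)q}}{1-x^p}$$
we see that $S(y) \in \{0,1\}$, and that $S(y)=1$ if $p \mid y$ or $y \in \{0,q,\ldots,(p-1)q\}$.

We call a polynomial \emph{admissible} if it has the form
\begin{equation} \label{K}
K(x) = 1 - x^{Lq} + \eta \sum_{k \in W}\big(x^{ip+k} - x^{ip+k+q}\big),
\end{equation}
where $1 \leqslant L \leqslant p-1$, $(L-1)\vartheta \leqslant i \leqslant L\vartheta$, and either
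$$\eta=-1, \;\; W=\{0,\ldots,L-1\} \qquad \text{or} \qquad \eta=1, \;\; W=\{L,\ldots,p-1\}.$$
By the terms of $K$ we mean the $2|W|+2$ signed monomials in (\ref{K}), before any cancellation.

\begin{lemma} \label{adm}
The polynomials $\Phi_{<I}C_m$, $I \geqslant 0$, are exactly the admissible ones.
\end{lemma}

\begin{proof}
A truncation of $\Phi$ consists of the first $i$ binomials in (\ref{pairs}), where $0 \leqslant i \leqslant (p-1)\vartheta$, possibly followed by $x^{ip}$. Let $1 \leqslant L \leqslant p-1$ and $(L-1)\vartheta \leqslant i \leqslant L\vartheta$. The sum of these binomials multiplied by $1+x+\ldots+x^{p-1}$ is
$$\sum_{n=0}^{i-1}\big(x^{np}-x^{(n+1)p}\big)\sum_{l=0}^{\lfloor n/\vartheta \rfloor}x^l = \sum_{l=0}^{L-1}x^l\big(x^{l\vartheta p}-x^{ip}\big) = \sum_{l=0}^{L-1}x^{lq} - \sum_{k=0}^{L-1}x^{ip+k}.$$
The term $x^{ip}$, if present, adds $\sum_{k=0}^{p-1}x^{ip+k}$. By (\ref{Cm}) it remains to multiply by $1-x^q$.
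\end{proof}

For an admissible $K$ and integers $0 \leqslant j < m$, $b \geqslant 0$, put
$$j_v = \langle j+zv \rangle_m, \qquad E(K,j,b) = \sum \pm\, a(j_v)[\,j_v \leqslant b\,],$$
where the sum runs over the terms $\pm x^v$ of $K$. These sums determine the height up to a small correction.

\begin{lemma} \label{E}
We always have $|E(K,j,b)| \leqslant A(pqrs)$. If $A(pqrs)>1$, then
$$A(pqrs) = |E(K,j,b)+\Delta|$$
for some $K$, $j$, $b$ and $\Delta$, where either $\Delta=0$ or
\begin{equation} \label{D}
j=b<\varphi(m) \quad \text{and} \quad \Delta + S(b) \in \{0,1\}.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{trunc} with $n=mr$. We have
$$\frac{1}{\Phi_{mr}(x)} = \sum_{D \geqslant 0} c(D)x^{Dr}\Phi(x),$$
and the summands do not overlap. Let $V=Dr+I$ with $0 \leqslant I \leqslant \varphi(m)$. Put $K = \Phi_{<I}C_m$ and $B_D = \Phi \cdot (1/\Phi)_{<D}$. Then $\deg K<m$ and
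\begin{equation} \label{split}
\Phi_{mr} \cdot (1/\Phi_{mr})_{<V} = B_D(x^r) + c(D)x^{Dr}\,\frac{\Phi(x^r)K(x)}{1-x^m}.
\end{equation}
The congruence $u-ry \equiv v \; (\text{mod } m)$ is equivalent to $y \equiv -zu+zv$. Hence the coefficient of $x^u$ in the last fraction is $E(K,j,b)$ with
$$j = \langle -zu \rangle_m, \qquad b = \lfloor u/r \rfloor.$$
Every pair $(j,b)$ occurs. Taking $D=0$ we get the first assertion; the only $K$ not covered is $1-x^m$, for which $E=0$.

Now let $A(pqrs)>1$. The maximum in Lemma \ref{trunc} is attained at some $V$ with $c_{mr}(V) \neq 0$, since the truncation does not change at a zero coefficient and $c_{mr}(mr)=1$. The value $V=mr$ gives $1-x^{mr}$, of height $1$. So $V=Dr+I$ as above, and by (\ref{Cm}) we have $D=d$ or $D=q+d$ with $0 \leqslant d<p$.

The coefficients of (\ref{split}) in degrees below $Dr$ are $0$ or $1$. In degree $Dr+u$, $u \geqslant 0$, the coefficient is $c(D)(E(K,j,b)+\Delta)$. Here $\Delta=0$ if $r \nmid u$. If $u=rb$, then $j=b$, and $\Delta$ is $c(D)$ times the coefficient of $x^{D+b}$ in $B_D$. This vanishes unless $b<\varphi(m)$. For $D=d$ we have $B_D = (1+\ldots+x^{d-1})\Phi$, so
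$$\Delta = S(b+d)-S(b).$$
For $D=q+d$ we have $B_D = \sum_{l=0}^{p-1}x^{lq} - x^q(1+\ldots+x^{d-1})\Phi$ and $c(D)=-1$, so
$$\Delta = S(b+d) - \big[\,b+d \in \{0,q,\ldots,(p-2)q\}\,\big] - S(b).$$
If the bracket is $1$, then $S(b+d)=1$. In both cases $\Delta+S(b) \in \{0,1\}$.
\end{proof}

\section{The bound on $A(pqrs)$}

We insert (\ref{a}) into the definition of $E$. Since $\chi(j_v)$ depends only on $v$ modulo $q$, we get
\begin{equation} \label{dec}
E(K,j,b) = \Lambda + X + \sum_{k \in W}X_k,
\end{equation}
where
\begin{eqnarray*}
\Lambda & = & \sum \pm\, [\,p \mid j_v\,][\,j_v \leqslant b\,], \\
X & = & \chi(j_0)\big([\,j_{Lq} \leqslant b\,] - [\,j_0 \leqslant b\,]\big), \\
X_k & = & \eta\,\chi(j_{ip+k})\big([\,j_{ip+k+q} \leqslant b\,] - [\,j_{ip+k} \leqslant b\,]\big).
\end{eqnarray*}
Let
$$\nu = \max_{y \in \mathbb{Z}} \sum_{k=0}^{p-2}\chi(y+kz).$$

\begin{lemma} \label{bound}
If $\Delta=0$ or $\Delta$ satisfies (\ref{D}), then
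$$|\Lambda| \leqslant 1, \qquad |X+\Delta| \leqslant 1, \qquad \sum_{k \in W}|X_k| \leqslant \nu.$$
Consequently $A(pqrs) \leqslant \nu+2$.
\end{lemma}

\begin{proof}
Recall that $q \equiv 1 \; (\text{mod } p)$. The exponents in (\ref{K}) lie in the classes $0,1,\ldots,L$ modulo $p$ if $\eta=-1$, and in the classes $L,L+1,\ldots,p$ if $\eta=1$. Each of these classes carries exactly two terms, with opposite signs. The condition $p \mid j_v$ selects one class of $v$ modulo $p$. So $\Lambda$ involves either no terms or two terms of opposite signs, and $|\Lambda| \leqslant 1$.

Clearly $|X|, |\Delta| \leqslant 1$. Suppose that both are nonzero. Then $j_0=b<\varphi(m)$ and $\chi(b)=1$, so $X=-1$ and $a(b)=-1$. The last equality forces $S(b)=0$, and so $\Delta=1$. Thus $|X+\Delta| \leqslant 1$ in all cases.

The third inequality holds because $W$ consists of at most $p-1$ consecutive integers. The bound on the height now follows from Lemma \ref{E} and (\ref{dec}).
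\end{proof}

To obtain the height $2$ we need a case in which this bound is not attained.

\begin{lemma} \label{two}
If $z=-1$, then $A(pqrs)=2$.
\end{lemma}

\begin{proof}
For $L=1$, $\eta=1$, $i=\vartheta-1$ we have
$$K = (1-x^q)(1+x^{q-p}+x^{q-p+1}+\ldots+x^{q-2}).$$
Denote its coefficients by $K_v$. Since $\Phi_{<p+1} = 1-x+x^p$, we get
$$E(K,q+1,p) = K_{q+1}-K_q+K_{q+1-p} = 0+1+1 = 2.$$
Hence $A(pqrs) \geqslant 2$.

Any two of the residues $1,1+p,\ldots,q-p$ are at distance at least $p$ modulo $q$, so $\nu=1$. Suppose that $A(pqrs)=3$. By Lemmas \ref{E} and \ref{bound} there are $K,j,b,\Delta$ and $k \in W$ such that
\begin{equation} \label{three}
\Lambda = X+\Delta = X_k = \pm 1.
\end{equation}
Put $y=j_{ip+k}$, so that $\chi(y)=1$.

\medskip \noindent
\textbf{Case 1:} $y<q$. \\
Here $y \equiv 1 \; (\text{mod } p)$, and $j_{ip+k+q} = y-q+m$ is a multiple of $p$ larger than $y$. As $X_k \neq 0$, we have $y \leqslant b<j_{ip+k+q}$ and $X_k=-\eta$. The term $-\eta x^{ip+k+q}$ is one of the two involved in $\Lambda$, and it contributes $0$. So $\Lambda \neq -\eta$, contrary to (\ref{three}).

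\medskip \noindent
\textbf{Case 2:} $y \geqslant q$. \\
Here $y-q \leqslant b<y$ and $X_k=\eta$. Thus $\Lambda=\eta$, which means that there are two terms with $p \mid j_v$, that the one of sign $\eta$ has $j_v \leqslant b$, and that the one of sign $-\eta$ has $j_v>b$.

By (\ref{chi}) we have $y \leqslant m-p$ and $np+1 \leqslant y \leqslant np+p$ for some $n \geqslant \vartheta$. Hence the numbers $j_{ip+l}$, $l \in W$, form a set $\mathcal{J}$ of consecutive integers containing $y$. If $np+1 \in \mathcal{J}$, then the term of sign $-\eta$ has $j_v = np+1-q \leqslant b$, which is false. Therefore
$$np+2 \leqslant \min \mathcal{J} \leqslant np+p.$$
It follows that $\min \mathcal{J} \not\equiv 1 \; (\text{mod } p)$ and that any multiple of $p$ in $\mathcal{J}$ is at least $np+p \geqslant y>b$. So the term of sign $\eta$ must be $1$ or $-x^{Lq}$.

If $\eta=-1$, then $p \mid j_{Lq}$ and $\min \mathcal{J} = j_{ip+L-1} \equiv 1 \; (\text{mod } p)$, which we have just excluded. If $\eta=1$, then $p \mid j_0$ and $j_0 \leqslant b$, so $X \leqslant 0$. Also $\Delta \leqslant 0$, because (\ref{D}) would give $p \mid b$ and $S(b)=1$. So $X+\Delta \neq 1$, again contrary to (\ref{three}).
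\end{proof}

\section{Proof of Theorem \ref{four}} \label{sfour}

The case $h=1$ is Elder's result (\ref{flat}), and $h=2$ is Lemma \ref{two}. So let $h=n+2$ with $1 \leqslant n \leqslant \frac{p-3}{2}$, and put $R = \frac{p-1}{2}$. Note that $R \geqslant n+1$. We will choose $z$ such that $\nu \leqslant n$ and one of the sums $E$ equals $-n-2$.

We first choose real numbers $Z,\tau,\beta$, which will be approximated by $z/q$, $j/q$, $b/q$. For a real $t$, let $\langle t \rangle_p \in [0,p)$ be its residue modulo $p$.

\begin{lemma} \label{real}
There are an irrational $Z$, reals $\tau \in [0,p)$ and $\beta$, and an integer $i \geqslant 0$ such that the numbers $\tau_v = \langle \tau+vZ \rangle_p$ have the following properties.
\begin{itemize}
\item[(a)] If $1 \leqslant d \leqslant p-2$ and $d$ is not an even number less than $2n$, then the distance from $d(R-Z)$ to $p\mathbb{Z}$ is greater than $1$.
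\item[(b)] Put $v_0=0$ and $v_l=ip+2l$ for $1 \leqslant l \leqslant n$. Then for $0 \leqslant l \leqslant n$
$$n-l<\tau_{v_l}<n-l+1, \qquad \tau_{v_l}<\beta<\tau_{v_l}+R<p.$$
\item[(c)] $\tau_{ip+2n+2}>\beta$ and $0<\langle \tau_{ip+2n+1}+R \rangle_p<\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
In each of the two cases below we specify $Z$, $\beta$ and a number $\sigma \in (0,1)$. Since $Z$ is irrational, the multiples of $pZ$ are dense modulo $p$. So we can choose $i \geqslant 0$ with
$$\tau := \langle \sigma-(ip+2n)Z \rangle_p \in \big(n,n+\tfrac12\big).$$
Then $\tau_{ip+k} = \langle \sigma+(k-2n)Z \rangle_p$. In both cases $n+\frac12 \leqslant \beta \leqslant R$, which gives (b) for $l=0$.

\medskip \noindent
\textbf{Case 1:} $n \geqslant 2$. \\
Take an irrational $\varepsilon$ with $\frac1n<\varepsilon<\frac{1}{n-1}$, and let
$$Z=-\frac{1+\varepsilon}{2}, \qquad \beta=R, \qquad 0<\sigma<\min\big\{\tfrac12,\,1-(n-1)\varepsilon\big\}.$$
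Here $R-Z = \frac{p+\varepsilon}{2}$. For odd $d \leqslant p-2$, the residue of $d(R-Z)$ is $\frac{p+d\varepsilon}{2} \in (\frac p2,p-1)$. For even $d$ with $2n \leqslant d \leqslant p-2$ it is $\frac{d\varepsilon}{2} \in (1,\frac p2)$. This proves (a).

For $1 \leqslant l \leqslant n$ we have
$$\tau_{v_l} = \sigma+(n-l)(1+\varepsilon) \in (n-l,n-l+1) \subset (0,R),$$
which gives (b). Finally
$$\tau_{ip+2n+2} = p-1-\varepsilon+\sigma>R, \qquad \langle \tau_{ip+2n+1}+R \rangle_p = R+\sigma-\frac{1+\varepsilon}{2} \in (0,R).$$

\medskip \noindent
\textbf{Case 2:} $n=1$. \\
Take an irrational $\varepsilon$ with $0<\varepsilon<\frac1p$, and let
$$Z=R+1+\varepsilon, \qquad \beta=\tfrac32, \qquad \sigma=\tfrac12.$$
Here $R-Z=-1-\varepsilon$, and (a) follows from $1<d(1+\varepsilon)<p-1$. Since $2R+1=p$, we have
$$\tau_{ip+2} = \tfrac12, \qquad \tau_{ip+4} = \tfrac32+2\varepsilon, \qquad \langle \tau_{ip+3}+R \rangle_p = \tfrac12+\varepsilon.$$
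Together with $R \geqslant 2$, this gives (b) and (c).
\end{proof}

Fix these data and let $q=\vartheta p+1$ be a sufficiently large prime. Choose integers $z,j,b$ with
$$z \equiv R, \quad j \equiv n+1 \; (\text{mod } p), \qquad |z-qZ| \leqslant p, \quad |j-q\tau| \leqslant p, \quad b = \lfloor q\beta \rfloor.$$
Since $z/q$ is close to the irrational number $Z$, it is not an integer. Thus $z$ is coprime to $pq$, and we can choose $r$ and $s$ as in (\ref{set}).

For every integer $y$ we have $\langle y \rangle_q \equiv y-\lfloor y/q \rfloor \; (\text{mod } p)$. Therefore
\begin{equation} \label{crit}
\chi(y)=1 \iff y \equiv \lfloor y/q \rfloor+1 \; (\text{mod } p) \iff y-\frac yq \in (0,1]+p\mathbb{Z}.
\end{equation}
If $\chi(y)=\chi(y+dz)=1$ with $1 \leqslant d \leqslant p-2$, then the distance from $d(R-z/q)$ to $p\mathbb{Z}$ is less than $1$. For large $q$, property (a) shows that $d$ is even and less than $2n$. Hence $\nu \leqslant n$, and Lemma \ref{bound} gives
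$$A(pqrs) \leqslant n+2.$$

For the opposite inequality take $K$ as in (\ref{K}) with $L=1$, $\eta=1$ and $i$ from Lemma \ref{real}. It is admissible once $\vartheta \geqslant i$, and $W=\{1,\ldots,p-1\}$. For each fixed $v$, the number $j_v/q$ tends to $\tau_v$ modulo $p$ as $q \rightarrow \infty$. Moreover
$$j_v \equiv n+1+vR \; (\text{mod } p), \qquad j_{v+q} = \langle j_v+Rq \rangle_m.$$

Let $v=v_l$ with $0 \leqslant l \leqslant n$. Since $2R \equiv -1$, we have $j_v \equiv n-l+1 \; (\text{mod } p)$. By (b), $\lfloor j_v/q \rfloor = n-l$, so $\chi(j_v)=1$ by (\ref{crit}). Property (b) also gives $j_v \leqslant b<j_{v+q}$. Thus
$$X = X_2 = X_4 = \ldots = X_{2n} = -1,$$
and the remaining $X_k$ vanish because $\nu \leqslant n$.

Next, $p \mid j_v$ if and only if $v \equiv 2n+2 \; (\text{mod } p)$. As $2n+2 \leqslant p-1$, the terms involved in $\Lambda$ are $x^{ip+2n+2}$ and $-x^{ip+2n+1+q}$. By (c), the first has $j_v>b$ and the second has $j_v \leqslant b$. So $\Lambda=-1$.

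By (\ref{dec}) we get $E(K,j,b)=-n-2$. Lemma \ref{E} now shows that $A(pqrs)=n+2=h$. \qed

\section{Proof of Theorem \ref{all}}

In this section $p>g$ is a large prime, $m=gp$, and all implied constants depend only on $g$. By (\ref{rec}),
\begin{equation} \label{O}
a_m(j) = O(1), \qquad C_m(x) = \Phi_g(x)C_g(x^p), \qquad \|C_m\|_1=O(1).
\end{equation}
For a positive integer $e$ put
$$F(e) = \max_{1 \leqslant I,B \leqslant m} \big\| (\Phi_m)_{<I}\,(\Phi_m)_{<B}\,C_m(x^e) \bmod (x^m-1) \big\|_\infty.$$
We first show that $F(e)$ determines a height up to a bounded error, and then that $F$ grows by bounded steps.

\begin{lemma} \label{AF}
Let $0<t<m$ and $te \equiv 1 \; (\text{\rm mod } m)$. Let $q>2m^2$ and $r>mq$ be primes with
$$q \equiv t \; (\text{\rm mod } m), \qquad rt \equiv 1 \; (\text{\rm mod } mq).$$
Then
$$A(mqr) = \|C_m\|_\infty F(e)+O(1).$$
\end{lemma}

\begin{proof}
Put $M=mq$ and apply Lemma \ref{sum} with $n=M$. The congruence $u-rj \equiv v \; (\text{mod } M)$ is equivalent to $j \equiv tu-tv$, and $C_M(x) = \Phi_m(x)C_m(x^q)$. So the coefficients of $\Phi_{Mr}$ are the sums
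\begin{equation} \label{rows}
\sum_{l=0}^{m-1} c_m(l)\,Y_J\big(\langle w_0-tlq \rangle_M\big), \qquad J \geqslant 0, \quad w_0 \in \mathbb{Z},
\end{equation}
where for $0 \leqslant w<M$
$$Y_J(w) = \sum_{i=0}^{\varphi(m)} a_m(i)\,a_M(w-ti)\,[\,w-ti \leqslant J\,].$$
There is no need to reduce $w-ti$ modulo $M$ here. Indeed, $ti<q$, so a negative $w-ti$ has residue greater than $M-q>\varphi(M)$, and $a_M$ vanishes at both numbers.

By (\ref{rec}) we have $a_M(y) = U(\lfloor y/q \rfloor,y)$, where
$$U(b,y) = \sum_{0 \leqslant n \leqslant b} a_m(n)c_m(y-tn).$$
Let $b=\lfloor w/q \rfloor$. Each $\lfloor (w-ti)/q \rfloor$ equals $b$ or $b-1$. Replacing all of them by $b$ changes $Y_J(w)$ by at most
$$|a_m(b)|\sum_{i=0}^{\varphi(m)}|a_m(i)\,c_m(w-tb-ti)| = O(1),$$
by (\ref{O}) and because the numbers $ti$ are distinct modulo $m$.

Since $\Phi_m(x)$ divides $\Phi_m(x^t)$, the product $\Phi_m(x^t)C_m(x)$ is divisible by $x^m-1$. This means that
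\begin{equation} \label{zero}
\sum_{i=0}^{\varphi(m)} a_m(i)c_m(y-ti) = 0 \qquad \text{for all } y.
\end{equation}
Therefore, with $I = \lceil (w-J)/t \rceil$,
\begin{equation} \label{Y}
Y_J(w) = -\sum_{0 \leqslant i<I}\;\sum_{0 \leqslant n \leqslant b} a_m(i)a_m(n)\,c_m\big(w-t(i+n)\big)+O(1).
\end{equation}
The double sum is the coefficient of $x^{\langle ew \rangle_m}$ in
$$(\Phi_m)_{<I}\,(\Phi_m)_{<b+1}\,C_m(x^e) \bmod (x^m-1).$$
By (\ref{zero}) it vanishes unless $1 \leqslant I \leqslant \varphi(m)$, and then $J<w<J+q$.

The arguments of $Y_J$ in (\ref{rows}) are distinct and congruent modulo $q$, so at most one of them lies in this range. As $\|C_m\|_1=O(1)$, the sum (\ref{rows}) is at most $\|C_m\|_\infty F(e)+O(1)$ in absolute value.

Conversely, suppose that the maximum defining $F(e)$ is attained for $I$, $B$ and the coefficient of $x^y$. Choose $w$ with
$$(B-1)q+m^2 \leqslant w<Bq, \qquad ew \equiv y \; (\text{mod } m),$$
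and $l$ with $|c_m(l)| = \|C_m\|_\infty$. For $J=w-tI$ and $w_0=w+tlq$, the sum (\ref{rows}) has absolute value $\|C_m\|_\infty F(e)+O(1)$ by (\ref{Y}).
\end{proof}

\begin{lemma} \label{step}
We have $F(1)=O(1)$, and $F(e+g)-F(e)=O(1)$ for all $e \geqslant 1$.
\end{lemma}

\begin{proof}
The polynomial $\Phi_g \cdot (\Phi_m)_{<I}$ agrees with $\Phi_g(x)\Phi_m(x) = \Phi_g(x^p)$ in degrees below $I$. It has at most $\varphi(g)$ further terms, with coefficients $O(1)$. So $\|\Phi_g \cdot (\Phi_m)_{<I}\|_1=O(1)$. Since $\|(\Phi_m)_{<B}\|_\infty=O(1)$, every polynomial $G$ satisfies
\begin{equation} \label{G}
\big\| (\Phi_m)_{<I}\,(\Phi_m)_{<B}\,\Phi_g\,G \bmod (x^m-1) \big\|_\infty = O(\|G\|_1).
\end{equation}
Taking $G=C_g(x^p)$ we get $F(1)=O(1)$.

Modulo $x^m-1$ we have $C_g(x^{p(e+g)}) \equiv C_g(x^{pe})$, and so
$$C_m(x^{e+g})-C_m(x^e) \equiv \Phi_g(x)\,C_g(x^{pe})\sum_{i=0}^{\varphi(g)} a_g(i)\,x^{ie}\,\frac{x^{ig}-1}{\Phi_g(x)}.$$
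The right-hand side is $\Phi_g G$ with $\|G\|_1=O(1)$. The second assertion follows from (\ref{G}).
\end{proof}

\begin{lemma} \label{large}
There is $e^* \equiv 1 \; (\text{\rm mod } g)$ with $0<e^*<p$ and $F(e^*) \gg p$.
\end{lemma}

\begin{proof}
Choose $e^* \equiv 1 \; (\text{mod } g)$ with $|e^*-\frac{p}{2g}| \leqslant g$, and a multiple $I$ of $g$ with $|I-\frac p2| \leqslant g$. We evaluate at the $m$th root of unity
$$\zeta = \exp\Big(2\pi \mathrm{i}\Big(\frac1g+\frac1p\Big)\Big).$$

Since $\Phi_m \equiv 1/\Phi_g \; (\text{mod } x^p)$ and $g \mid I$, we have $(\Phi_m)_{<I} = (1-x^I)/\Phi_g(x)$. Here $\Phi_g(\zeta)=O(1/p)$, while $\zeta^I \rightarrow -1$ as $p \rightarrow \infty$. Hence
$$|(\Phi_m)_{<I}(\zeta)| \gg p.$$

The number $\zeta^{e^*}$ tends to $\exp(3\pi \mathrm{i}/g)$, which is not a root of $\Phi_g$. The number $\zeta^{pe^*}$ is a primitive $g$th root of unity, and so it is not a root of $C_g$. By (\ref{O}) we get $|C_m(\zeta^{e^*})| \gg 1$. Consequently
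$$mF(e^*) \geqslant |(\Phi_m)_{<I}(\zeta)|^2\,|C_m(\zeta^{e^*})| \gg p^2,$$
and the lemma follows since $m=gp$.
\end{proof}

We can now finish the proof of Theorem \ref{all}. The numbers $e=1,1+g,1+2g,\ldots,e^*$ are all coprime to $m$. For each of them, Dirichlet's theorem provides arbitrarily large primes $q,r$ as in Lemma \ref{AF}. Let $H_e = A(gpqr)$ be the resulting height. Since $1 \leqslant \|C_m\|_\infty = O(1)$, Lemmas \ref{AF}, \ref{step} and \ref{large} give constants $\kappa,\delta>0$, depending only on $g$, such that for all large $p$
$$H_1 \leqslant \kappa, \qquad |H_{e+g}-H_e| \leqslant \kappa, \qquad H_{e^*} \geqslant \delta p.$$
If $1 \leqslant h \leqslant \delta p$, the first $H_e$ which is at least $h$ satisfies $h \leqslant H_e \leqslant h+\kappa$. \qed

\end{document}
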